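\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\OK}{{\mathcal O_K}}
\newcommand{\Obar}{{\overline{\mathcal O}_{\Prism}}}
\newcommand{\site}{(\OK)_{\Prism}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\rW}{{\mathrm W}}
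\newcommand{\Vect}{{\mathrm{Vect}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\pd}{{\mathrm{pd}}}

\begin{document}
\title{Hodge--Tate crystals over $\OK$ via a Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\OK$ be a complete discrete valuation ring of mixed characteristic whose residue field is perfect. By work of Min--Wang and of Bhatt--Lurie, a Hodge--Tate crystal on $\site$ amounts to a finite free module $M$ with an endomorphism $\phi_M$ subject to a convergence condition, and its cohomology is computed by $\phi_M:M\to M$. We give a short proof of both statements, with integral or rational coefficients and for every $K$. We construct a sheaf of rings with a derivation and read both theorems off its Poincar\'e lemma. No cocycle equation is solved, no \v Cech--Alexander complex is computed, and no stack is used.
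\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
The prismatic site of Bhatt and Scholze \cite{BS} comes with natural coefficient objects, the crystals. Those over the reduced structure sheaf are called Hodge--Tate crystals. Over the ring of integers of a $p$-adic field they are governed by a single linear operator, and we know of two routes to this fact.

The first is due to Min and Wang \cite{MW} and was put in axiomatic form by Gao, Min and Wang \cite{GMW}. One determines the whole \v Cech nerve of the Breuil--Kisin prism modulo its prism ideal, solves the cocycle equation for stratifications, and then computes the \v Cech--Alexander complex in every degree. The second is due to Bhatt and Lurie \cite{BL-a,BL-b} and was worked out for ramified fields by Ansch\"utz, Heuer and Le Bras \cite{AHLB}. One constructs the Hodge--Tate stack, compares its vector bundles with crystals \cite[Proposition 8.15]{BL-b}, identifies it with the classifying stack of a group \cite[Proposition 9.5]{BL-b}, and classifies the representations of that group \cite[\S 2.2]{AHLB}.

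The purpose of this note is to give a shorter route. Apart from the basic properties of $\delta$-rings and prisms, its only inputs are the existence of prismatic envelopes and faithfully flat descent.

\subsection{Main results}
The notation is fixed in Subsection \ref{notation}.

\begin{dfn}\label{Dfn-crystal}
A {\bf Hodge--Tate crystal} is a sheaf $\bM$ of $\Obar$-modules on $\site$ whose values $\bM(A)$ are finite projective over $\Obar(A)=\overline A$, and for which every morphism $A\to B$ induces an isomorphism $\bM(A)\otimes_{\overline A}\overline B\cong\bM(B)$. Replacing $\Obar$ by $\Obar[\frac1p]$ gives the notion of a {\bf rational Hodge--Tate crystal}. The two categories are written $\Vect(\site,\Obar)$ and $\Vect(\site,\Obar[\frac1p])$.
\end{dfn}

We reprove the following two results, which are \cite[Theorems 1.2 and 1.3]{MW}. There is no restriction on $p$ or on the ramification of $K$.

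\begin{thm}[Theorem \ref{Thm-equivalence}]\label{Intro-equivalence}
The functor $\bM\mapsto M=\bM(\frakS)$ lifts to an equivalence between $\Vect(\site,\Obar)$ (resp. $\Vect(\site,\Obar[\frac1p])$) and the category of finite free modules $M$ over $\OK$ (resp. $K$) equipped with a linear endomorphism $\phi_M$ such that
\[\lim_{n\to\infty}\prod_{i=0}^{n-1}(\phi_M+iE'(\pi))=0.\]
\end{thm}

\begin{thm}[Theorem \ref{Thm-cohomology}]\label{Intro-cohomology}
For $\bM$ in either category, there is a functorial quasi-isomorphism
\[\rR\Gamma(\site,\bM)\simeq[M\xrightarrow{\phi_M}M].\]
\end{thm}

Here is the idea. Let $A^+$ be the coproduct of a prism $A$ with $\frakS$, and put $\calB(A)=\overline{A^+}$. Locally, $\calB$ is a divided power algebra in one variable over $\Obar$. The expression $-E(u)\frac{d}{du}$ makes sense as a derivation $\nabla$ of $\calB$, which is surjective with kernel $\Obar$. The crystal property gives $\bM\otimes\calB=M\otimes\calB$, so tensoring with $\bM$ produces an exact sequence
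\begin{equation}\label{Equ-resolution}
0\longrightarrow\bM\longrightarrow M\otimes_{\OK}\calB\xrightarrow{\ \phi_M\otimes1+1\otimes\nabla\ }M\otimes_{\OK}\calB\longrightarrow0.
\end{equation}
This sequence defines $\phi_M$, recovers $\bM$ from $(M,\phi_M)$, and is an acyclic resolution. The limit condition in Theorem \ref{Intro-equivalence} says that the formal solutions of the differential equation in \eqref{Equ-resolution} converge.

\begin{rmk}[What is saved]
Since the inverse functor is a kernel, it produces a sheaf with no cocycle condition to check. So we compute only the first self-product of $\frakS$ modulo $E$, and never the higher ones. Theorem \ref{Intro-cohomology}, which takes a subsection and the appendix in \cite{MW}, needs no further calculation. The rational case needs no descent theorem over the rings $\overline A[\frac1p]$. The covering property of $\frakS$ is proved without perfectoid rings, and the divided power structure is obtained without a comparison with the relative prismatic site. On the other hand, the stacky method also describes all quasi-coherent complexes, and \cite{GMW} also treats the logarithmic site. We do not consider these extensions, nor the applications to Galois representations in \cite{MW}.
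\end{rmk}

\begin{rmk}[Sources of the ideas]
Lemma \ref{Lem-cover} is known (cf. \cite[Lemma 2.2]{MW}). The universal case of Lemma \ref{Lem-pd}, and the recursion for $\delta^n(x)$ in its proof, come from \cite[Lemma 2.6]{MW}, which builds on \cite{Tian}. The coordinates $\varphi^n(x)$ in that proof are ghost components, and their use is suggested by the description of the Frobenius kernel on Witt vectors in \cite[\S3.4]{BL-a}.

The sheaf $\calB$ is the counterpart on the site of the regular representation in \cite[\S3.5]{BL-a} and \cite[\S2.2]{AHLB}, where the sequence of Proposition \ref{Prop-Poincare} appears on the stack. The functor $\calF\mapsto\calF^+$ below is a form of crystalline linearization \cite[\S6]{BO}. For $\OK=\rW(k)[\zeta_p]$, Gros, Le Stum and Quir\'os use linearization and a Poincar\'e lemma to compute cohomology, after classifying crystals by stratifications \cite[\S7]{GLQ}. Inverting a functor by taking horizontal sections against a period sheaf is a familiar device; see for instance \cite{OV}. Our contribution is to construct $\nabla$ directly on the site, before anything is known about crystals, and to deduce the classification itself from it.
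\end{rmk}

\subsection{Notations}\label{notation}
Throughout, $\OK$ is a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. Fix a uniformizer $\pi$, with minimal polynomial $E$ over $\rW(k)$. The Breuil--Kisin prism is $(\frakS,(E))$, where $\frakS=\rW(k)[[u]]$ and $\delta(u)=0$. Put
\[a=E'(\pi),\qquad P_n(T)=\prod_{i=0}^{n-1}(T+ia)\quad(n\geq0).\]

An object of $\site$ is a bounded prism $(A,I)$ with a map $\OK\to\overline A:=A/I$. We call it a prism and denote it by $A$. Arrows are written in the direction of ring maps, and covers are the $(p,I)$-completely faithfully flat morphisms. Recall that $A$ is $(p,I)$-adically complete, that $\overline A$ is $p$-adically complete, and that $J=IB$ for any morphism $(A,I)\to(B,J)$ \cite[Lemmas 3.5 and 3.7]{BS}. As $k$ is perfect, $\rW(k)\to\overline A$ lifts uniquely to $A$, and the lift is a $\delta$-map. The word \emph{crystal} refers to either case of Definition \ref{Dfn-crystal}.

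For a $\delta$-ring $S$, we write $S\{x\}=S[x,\delta(x),\delta^2(x),\dots]$ for the free $\delta$-algebra on $x$, which is a polynomial ring \cite[Lemma 2.11]{BS}, and $(r)_\delta$ for the ideal generated by all the $\delta^n(r)$. For a $p$-adically complete ring $S$, we write $S\{X\}_{\pd}=\bigoplus_nSX^{[n]}$ for the divided power polynomial ring. Its $p$-adic completion $S\{X\}^\wedge_{\pd}$ consists of the series $\sum_ns_nX^{[n]}$ with $s_n\to0$.

\subsection{Organization}
Section \ref{Sec-prelim} constructs $(\calB,\nabla)$ and proves the Poincar\'e lemma. Section \ref{Sec-crystals} deduces the two theorems.

\section{Preliminaries}\label{Sec-prelim}

We quote two general results. The first is the simplest case of the existence of prismatic envelopes.

\begin{prop}[{\cite[Proposition 3.13]{BS}}]\label{Prop-envelope}
Let $(A,I)$ be a bounded prism and $t\in A$. Among the prisms $(B,IB)$ over $A$ equipped with an element $z$ such that $\delta(z)=0$ and $z-t\in IB$, there is an initial one. It is bounded and $(p,I)$-completely flat over $A$, and its formation commutes with completed base change along maps of bounded prisms. If $I=(d)$, it is the $(p,I)$-adic completion of $A[z]\{x\}/(dx-(z-t))_\delta$.
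\end{prop}

The second is ordinary faithfully flat descent modulo $p^n$, followed by passage to the limit.

\begin{prop}[{\cite[Corollary 3.12]{BS}, \cite[\S1]{Tian}}]\label{Prop-descent}
Let $A\to B$ be a cover with \v Cech nerve $B^\bullet$. Then $\overline A\to\overline{B^\bullet}$ is a resolution. Base change identifies finite projective $\overline A$-modules with descent data of finite projective modules over $\overline{B^\bullet}$, and the inverse functor is $\rH^0$.
\end{prop}

\subsection{The Breuil--Kisin cover}

\begin{dfn}
A {\bf frame} of a prism $A$ is a lift $v\in A$ of $\pi\in\overline A$ with $\delta(v)=0$.
\end{dfn}

Any lift of $\pi$ is topologically nilpotent. So frames correspond to morphisms $\frakS\to A$ via $u\mapsto v$. In particular, $E(v)$ generates $I$ for every frame $v$.

\begin{lem}\label{Lem-cover}
For every prism $A$, the coproduct $A^+$ of $A$ and $\frakS$ exists, and $A\to A^+$ is a cover. For every morphism $A\to B$, we have $B^+=B\widehat\otimes_AA^+$.
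\end{lem}
\begin{proof}
Apply Proposition \ref{Prop-envelope} to any lift $t$ of $\pi$. The result is the initial prism over $A$ with a frame, which is the coproduct. It remains to see that the flat map $A/(p,I)\to A^+/(p,I)$ is surjective on spectra.

Let $A/(p,I)\to\kappa$ be a map to a perfect field. By the universal property of Witt vectors, it lifts to a $\delta$-map $A\to\rW(\kappa)$, which sends $I$ into $(p)$. Thus $(\rW(\kappa),(p))$ is a prism over $A$. It has the frame $0$, because $\pi$ vanishes in $\kappa$. Hence $A\to\rW(\kappa)$ factors through $A^+$.
\end{proof}

We denote the universal frame of $A^+$ by $u$. Let $j$ be the localization morphism from the topos over $\frakS$ to the topos of $\site$. For a sheaf $\calF$, put $\calF^+=j_*j^*\calF$, so that $\calF^+(A)=\calF(A^+)$. Our period sheaf is the $\Obar$-algebra
\[\calB=(\Obar)^+,\qquad\calB(A)=\overline{A^+}.\]
If $\bM$ is a crystal and $M=\bM(\frakS)$, then base change along the two maps $A\to A^+\leftarrow\frakS$ gives $\calB$-linear identifications
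\begin{equation}\label{Equ-trivialization}
\bM\otimes_{\Obar}\calB=\bM^+=M\otimes_{\OK}\calB,
\end{equation}
in which both tensor products are computed prism by prism.

\begin{lem}\label{Lem-formal}
\begin{enumerate}
\item For a crystal $\bM$, the map $m\mapsto m\otimes1$ induces $M\simeq\rR\Gamma(\site,\bM^+)$.
\item A sheaf $\bV$ of $\Obar$-modules such that $j^*\bV$ is finite free is a Hodge--Tate crystal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a cover $A\to B$, the resolution $\overline A\to\overline{B^\bullet}$ stays exact after tensoring with the flat $\overline A$-module $\bM(A)$. By Cartan's criterion \cite[Tag 03F9]{SP}, $\rH^i(A,\bM)=0$ for all $A$ and all $i>0$. Now $\rR^ij_*j^*\bM$ is the sheafification of $A\mapsto\rH^i(A^+,\bM)$, so it vanishes for $i>0$. Therefore $\rR\Gamma(\site,\bM^+)=\rR\Gamma(\frakS,\bM)=M$.

(2) The values of $\bV$ on the \v Cech nerve of $A\to A^+$ form a descent datum of finite free modules, whose $\rH^0$ is $\bV(A)$. By Proposition \ref{Prop-descent}, $\bV(A)$ is finite projective and its base change to $\overline{A^+}$ is $\bV(A^+)$. For a morphism $A\to B$, the map $\bV(A)\otimes_{\overline A}\overline B\to\bV(B)$ thus becomes an isomorphism over $\overline{B^+}$. By descent it is an isomorphism.
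\end{proof}

\subsection{The Poincar\'e lemma}

For a frame $v$ of $A$, let $X_v\in\calB(A)$ be the class of $\frac{u-v}{E(u)}\in A^+$.

\begin{lem}\label{Lem-pd}
We have $\calB(A)=\overline A\{X_v\}^\wedge_{\pd}$, functorially in $(A,v)$.
\end{lem}
\begin{proof}
By base change along $v:\frakS\to A$, it suffices to treat the universal case. There $A^+$ is the coproduct of two copies of $\frakS$, with frames $u$ and $v$. View it as obtained from $\rW(k)[[u]]$ by adjoining $v$, and apply Proposition \ref{Prop-envelope} with $t=u$ and $d=-E(u)$. It shows that $D=\overline{A^+}$ is the $p$-adic completion of
\[C=\rW(k)[[u]][v]\{x\}\big/\big((E(u))+(r)_\delta\big),\qquad r=E(u)x-(u-v).\]
It also shows that $D$ is $p$-completely flat over $\OK$, and hence $p$-torsion free.

We first invert $p$. Put $x_n=\delta^n(x)$ and $y_n=\varphi^n(x)$. By induction from $\varphi(x_n)=x_n^p+px_{n+1}$, the difference $y_n-p^nx_n$ is an integral polynomial in $x_0,\dots,x_{n-1}$ without constant term. So over $\bZ[\frac1p]$ we may use the $y_n$ as polynomial generators, and $x_n$ is a polynomial in $y_0,\dots,y_n$ without constant term. For the same reason, $(r)_\delta[\frac1p]$ is generated by the elements
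\[\varphi^n(r)=\varphi^n(E)\,y_n-(u^{p^n}-v^{p^n}),\qquad n\geq0.\]
Now set $u=\pi$. The relation for $n=0$ reads $v=\pi$. For $n\geq1$, the polynomial $\varphi^n(E)$ is Eisenstein of degree greater than $\deg E$, so it does not vanish at $\pi$, and the relation reads $y_n=0$. Hence $C[\frac1p]=K[X]$, where $X$ is the class of $x$.

Next we find the image of $C$ in $K[X]$. Each $\varphi(x_n)$ is a polynomial in $y_1,\dots,y_{n+1}$ without constant term, so it maps to $0$. Thus $x_{n+1}=-x_n^p/p$ in $K[X]$, and
\[x_n=\pm X^{p^n}/p^{1+p+\dots+p^{n-1}}\in\bZ_{(p)}^\times\cdot X^{[p^n]}.\]
These elements generate $\OK\{X\}_{\pd}$. We obtain a surjection $C\to\OK\{X\}_{\pd}$ whose kernel is the $p$-power torsion of $C$. This torsion maps to zero in $D$, so it lies in $p^nC$ for every $n$. The surjection is therefore an isomorphism modulo every $p^n$, and $D=\OK\{X\}^\wedge_{\pd}$.
\end{proof}

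Expanding $E(v)$ around $u$ and dividing by $E(u)$ gives
\begin{equation}\label{Equ-unit}
\frac{E(v)}{E(u)}=1-aX_v\quad\text{in }\calB(A).
\end{equation}
This element is a unit, since $E(u)$ and $E(v)$ both generate $IA^+$. Applying $-E(u)\frac{d}{du}$ formally to $\frac{u-v}{E(u)}$ gives $aX_v-1$, which motivates the formula in the next statement.

\begin{prop}[Poincar\'e lemma]\label{Prop-Poincare}
There is a unique $\Obar$-linear derivation $\nabla$ of $\calB$ which equals $(aX_v-1)\frac{d}{dX_v}$ on $\calB(A)$ for every prism $A$ and every frame $v$ of $A$. The sequence
\[0\longrightarrow\Obar\longrightarrow\calB\xrightarrow{\ \nabla\ }\calB\longrightarrow0\]
is exact on every prism that admits a frame.
\end{prop}
\begin{proof}
Let $\nabla_v=(aX_v-1)\frac{d}{dX_v}$. It is functorial in $(A,v)$. The operator $\frac{d}{dX_v}$ sends $X_v^{[n]}$ to $X_v^{[n-1]}$, so it is surjective with kernel $\overline A$. As $aX_v-1$ is a unit, the same holds for $\nabla_v$.

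We claim that $\nabla_v=\nabla_w$ for any two frames $v,w$ of $A$. By base change, we may assume that $A=\frakS^+$ is the universal prism with two frames. Then $\overline A$ and $\calB(A)$ are $p$-torsion free by Lemma \ref{Lem-pd}, so an $\overline A$-linear derivation of $\calB(A)$ is determined by its value on $X_w$. Let $c\in\overline A$ be the class of $\frac{v-w}{E(v)}$. By \eqref{Equ-unit} we have $X_w=X_v+c(1-aX_v)$, and so
\[\nabla_v(X_w)=(1-ac)(aX_v-1)=aX_w-1=\nabla_w(X_w).\]
This proves the claim. Thus $\nabla$ is well defined and functorial on the prisms that admit a frame. These form a covering sieve of the final object by Lemma \ref{Lem-cover}, so $\nabla$ extends uniquely to the sheaf $\calB$.
\end{proof}

\section{Hodge--Tate crystals}\label{Sec-crystals}

\subsection{Classification}

By a {\bf pair} $(M,\phi)$ we mean a finite free module over $\OK$ (over $K$ in the rational case) with a linear endomorphism. Following \cite{GMW}, we call it {\bf small} if $P_n(\phi)\to0$. For any pair, put
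\[\nabla_\phi=\phi\otimes1+1\otimes\nabla:M\otimes_{\OK}\calB\to M\otimes_{\OK}\calB,\qquad\bV(M,\phi)=\Ker(\nabla_\phi).\]

Conversely, let $\bM$ be a crystal and $M=\bM(\frakS)$. Since $\nabla$ is $\Obar$-linear, $\mathrm{id}_{\bM}\otimes\nabla$ acts on the sheaf $\bM\otimes_{\Obar}\calB$. The module of global sections of this sheaf is $M$, by Lemma \ref{Lem-formal}(1). We define $\phi_M$ to be the induced endomorphism of $M$. It is $\OK$-linear and functorial in $\bM$.

\begin{prop}\label{Prop-resolution}
For every crystal $\bM$, the sequence of sheaves \eqref{Equ-resolution} is exact. In particular, $\bM\cong\bV(M,\phi_M)$ functorially in $\bM$.
\end{prop}
\begin{proof}
Under \eqref{Equ-trivialization}, the operators $\mathrm{id}_{\bM}\otimes\nabla$ and $\nabla_{\phi_M}$ agree on $M\otimes1$ by the definition of $\phi_M$. Both satisfy the Leibniz rule over $(\calB,\nabla)$, so they are equal. Hence \eqref{Equ-resolution} is the sequence of Proposition \ref{Prop-Poincare} tensored with $\bM$. As $\bM(A)$ is flat over $\overline A$, it is exact on every prism that admits a frame, and such prisms cover.
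\end{proof}

We now solve the equation $\nabla_\phi f=0$. Let $v$ be a frame of $A$. By Lemma \ref{Lem-pd}, the elements of $M\otimes_{\OK}\calB(A)$ are the series $f=\sum_nf_nX_v^{[n]}$ with $f_n\in M\otimes_{\OK}\overline A$ tending to $0$. The coefficients are unique; in the rational case this uses that $\overline A$ has bounded $p$-power torsion.

\begin{lem}\label{Lem-ODE}
We have $\nabla_\phi f=0$ if and only if $f_n=P_n(\phi)f_0$ for all $n\geq0$.
\end{lem}
\begin{proof}
Since $\nabla(X_v^{[n]})=naX_v^{[n]}-X_v^{[n-1]}$ for $n\geq1$, the coefficient of $X_v^{[n]}$ in $\nabla_\phi f$ is $(\phi+na)f_n-f_{n+1}$.
\end{proof}

\begin{thm}\label{Thm-equivalence}
In both the integral and the rational case, $\bM\mapsto(M,\phi_M)$ is an equivalence from crystals to small pairs, with quasi-inverse $\bV$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop-resolution}, only two assertions remain.

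\emph{The pair attached to a crystal is small.} Evaluate \eqref{Equ-resolution} on $A=\frakS$, with the frame $v$ given by the identity of $\frakS$. An element $m\in M=\bM(A)$ maps to some $f\in\bM(\frakS^+)=M\otimes_{\OK}\calB(\frakS)$ with $\nabla_\phi f=0$. The codiagonal $\frakS^+\to\frakS$ is the identity on both factors. It kills $X_v$, and hence every $X_v^{[n]}$ with $n\geq1$, because $\OK$ is torsion free. Applying it to $f$ gives $m=f_0$. By Lemma \ref{Lem-ODE},
\begin{equation}\label{Equ-Taylor}
f=\sum_{n\geq0}P_n(\phi_M)(m)\,X_v^{[n]}.
\end{equation}
The coefficients of $f$ tend to $0$. Letting $m$ run through a basis, we get $P_n(\phi_M)\to0$.

\emph{For a small pair $(M,\phi)$, the sheaf $\bV=\bV(M,\phi)$ is a crystal whose pair is naturally $(M,\phi)$.} Consider first the integral case. By smallness, the series
\[U(X)=\sum_{n\geq0}P_n(\phi)X^{[n]}\]
lies in $\End(M)\otimes_{\OK}\OK\{X\}^\wedge_{\pd}$. It is invertible, because $\det U$ has constant term $1$ and each $X^{[n]}$ with $n\geq1$ is nilpotent modulo $p$. By Lemma \ref{Lem-ODE}, for every prism $A$ with a frame $v$ we have an isomorphism
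\[U(X_v):M\otimes_{\OK}\overline A\xrightarrow{\ \cong\ }\bV(A),\]
functorial in $(A,v)$. So $j^*\bV$ is finite free, and $\bV$ is a crystal by Lemma \ref{Lem-formal}(2). Moreover, the multiplication map
\[\mu:\bV\otimes_{\Obar}\calB\longrightarrow M\otimes_{\OK}\calB\]
is given on $(A,v)$ by the invertible matrix $U(X_v)$. Hence $\mu$ is an isomorphism of sheaves.

In the rational case, choose an $\OK$-lattice $L\subset M$ and put $M_0=\sum_{n\geq0}P_n(\phi)L$. This is a lattice because $P_n(\phi)\to0$. It is stable under $\phi$ because $TP_n=P_{n+1}-naP_n$. So $(M_0,\phi)$ is a small integral pair, and $\bV(A)=\bV(M_0,\phi)(A)[\frac1p]$ for every $A$. It follows again that $\bV$ is a crystal and that $\mu$ is an isomorphism.

In both cases $\mu$ is functorial in $(M,\phi)$, and by the Leibniz rule it carries $\mathrm{id}_{\bV}\otimes\nabla$ to $\nabla_\phi$. Take global sections, using Lemma \ref{Lem-formal}(1) for $\bV$ and for the constant crystal $M\otimes_{\OK}\Obar$. The source gives the pair attached to $\bV$, and the target gives $(M,\phi)$.
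\end{proof}

\begin{rmk}
With $(u_0,u_1)=(u,v)$, formula \eqref{Equ-Taylor} is the stratification $(1-aX)^{-\phi_M/a}$ of \cite[Remark 3.9]{MW}. So our operator is the one defined there, including its sign. For example, \eqref{Equ-unit} shows that the crystal $(A,I)\mapsto I/I^2$ has $\phi_M=-E'(\pi)$.
\end{rmk}

\subsection{Absolute prismatic cohomology}

\begin{thm}\label{Thm-cohomology}
Let $\bM$ be an integral or rational Hodge--Tate crystal with pair $(M,\phi_M)$. Then, functorially in $\bM$,
\[\rR\Gamma(\site,\bM)\simeq[M\xrightarrow{\phi_M}M],\]
where the right-hand side sits in degrees $0$ and $1$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop-resolution} and Lemma \ref{Lem-formal}(1), the sequence \eqref{Equ-resolution} is a functorial resolution of $\bM$ by two acyclic sheaves. Its complex of global sections is $\phi_M:M\to M$.
\end{proof}

\end{document}
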